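\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Eb{\mathbb{E}}
\newcommand\Wb{\mathbf{W}}
\newcommand\Acal{\mathcal{A}}
\newcommand\ee{\mathrm{e}}
\newcommand\ii{\mathrm{i}}
\newcommand\dd{\mathrm{d}}
\DeclareMathOperator{\Capa}{Cap}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\centerline{\large\bf Multiple cone points of planar Brownian motion in the critical case}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.}

\noindent We prove that no double point of a planar Brownian path can be reached from its complement by a straight segment, and that no loop of the path lies in a half-plane bounded by a line through its root. Both statements hold almost surely, for all directions at once. They follow from a general theorem on multiple points whose arms are confined to wedges. When the opening angles are critical, such points exist with axes in a compact set $K$ if and only if $K$ has positive Riesz capacity of index $1$.
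\par}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $B$ be a Brownian motion in the plane $\C$. The outer boundary of $B[0,1]$ contains no triple point \cite{BW}, but it contains a set of double points of Hausdorff dimension $(1+\sqrt{97})/24$, see \cite{KM}. One may ask whether some of these double points can be seen along a straight line. In the same spirit, one may ask whether $B$ ever closes a loop at a point which lies on the boundary of the convex hull of that loop. For a given direction, the dimension predicted by a first moment computation is exactly $0$ in both cases. This does not decide existence, and there is moreover a continuum of directions to try. We answer both questions.

\begin{Thm}\label{thm:two}
The following statements hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item No double point of $B[0,1]$ is an endpoint of an open segment disjoint from $B[0,1]$.
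\item There are no times $s<t$ such that $B(s)=B(t)$ and $B[s,t]$ is contained in a closed half-plane whose boundary passes through $B(s)$.
\end{enumerate}
\end{Thm}

Let us describe the general result behind this theorem. Write $\T=\R/2\pi\mathbb{Z}$, and let $\angle(x,\theta)\in[0,\pi]$ be the angle between $x\neq0$ and $\ee^{\ii\theta}$. The \emph{wedge} with opening $\alpha\in(0,2\pi)$ and axis $\theta\in\T$ is
\[
W(\alpha,\theta):=\{0\}\cup\{x\ne0:\ \angle(x,\theta)\le\alpha/2\}.
\]
We also allow the slit plane $W(2\pi,\theta):=\C\setminus\{-r\ee^{\ii\theta},\,r>0\}$, and we set $W(\infty,\theta):=\C$.

A \emph{pattern} is a family $\alpha=(\alpha_i^-,\alpha_i^+)_{1\le i\le p}$ of elements of $(0,2\pi]\cup\{\infty\}$, where $p\ge2$ and, for each $i$, at least one of $\alpha_i^-,\alpha_i^+$ is finite. Let $m$ be the number of finite entries. An element $\theta\in\T^m$ assigns an axis $\theta_i^\pm$ to each of them. We call $z$ an \emph{$(\alpha,\theta)$-cone point} if there are distinct times $t_1,\dots,t_p$ and $h>0$ such that, for every $i$,
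\[
B(t_i)=z,\qquad B[t_i-h,t_i]\subset z+W(\alpha_i^-,\theta_i^-),\qquad B[t_i,t_i+h]\subset z+W(\alpha_i^+,\theta_i^+).
\]
These two pieces of path are the \emph{incoming} and \emph{outgoing arms} of the $i$-th visit. Let $\Theta(\alpha)$ be the random set of $\theta\in\T^m$ for which an $(\alpha,\theta)$-cone point exists, and put
\[
\lambda_i:=\frac{\pi}{\alpha_i^-}+\frac{\pi}{\alpha_i^+},\qquad \xi(\alpha):=\sum_{i=1}^p\lambda_i .
\]
For a compact set $K\subset\T^m$, we write $\Capa(K)>0$ if $K$ carries a probability measure $\mu$ with finite \emph{energy} $\iint|\theta-\theta'|^{-1}\mu(\dd\theta)\mu(\dd\theta')$, and $\Capa(K)=0$ otherwise. Our main result is the third item below.

\begin{Thm}\label{thm:main}
Let $\alpha$ be a pattern.
\begin{enumerate}[label=(\roman*)]
\item If $\xi(\alpha)>2$, then $\Theta(\alpha)$ is almost surely empty.
\item If $\xi(\alpha)<2$, then every fixed $\theta\in\T^m$ belongs to $\Theta(\alpha)$ almost surely.
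\item If $\xi(\alpha)=2$ and $K\subset\T^m$ is compact, then $\Pb(\Theta(\alpha)\cap K\neq\emptyset)$ equals $1$ if $\Capa(K)>0$, and $0$ if $\Capa(K)=0$.
\end{enumerate}
\end{Thm}

\noindent{\bf Remarks}.
\begin{itemize}
\item Theorem \ref{thm:two} corresponds to four slit planes, respectively two half-planes, with a common axis. The set $K$ is then a circle, and its energy integrals diverge only logarithmically. As soon as each of the two visits may choose its own axis, the cone points do exist. Section \ref{s:axes} determines which angles between the two axes occur.
\item Three arms in a common wedge of opening $3\pi/2$ give another critical pattern. Thus, almost surely, there is no time $t$ such that $B(t)$ has been visited before and $B[0,t]$ misses an open right-angled sector with apex $B(t)$.
\end{itemize}

\bigskip

\noindent{\bf Related works}. Cone points visited once are classical. Burdzy \cite{Bu} and Shimura \cite{Sh} found the critical opening $\pi/2$ for one-sided cone points, and Evans \cite{Ev} computed the dimension of the set of cone points. Two critical cases with a free axis have been settled. Le Gall and Meyre \cite{LM} proved that there are no one-sided cone points of opening $\pi/2$, and Bass and Burdzy \cite{BB} that no straight line cuts the path. Our argument also recovers these two theorems, see the end of Section \ref{s:zero}. For exceptional directions in dimension three, see \cite{ABP}.

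Regarding multiple points, A\"id\'ekon and Da Silva \cite[Section 2.4]{ADS} showed that a Brownian excursion in the half-plane makes no loop above any horizontal level, because points are polar for the Cauchy process. This is the version of Theorem \ref{thm:two} (ii) in one fixed direction. Gao, Li, Liu and Qian \cite{GLLQ} ruled out several kinds of multiple points of dimension exactly zero, including pioneer triple points. Their events involve no free direction. To our knowledge, Theorem \ref{thm:two} and Theorem \ref{thm:main} (iii) are new.

\bigskip

\noindent{\bf Idea of the proof}. When the axes vary, there is no natural first cone point at which to apply the Markov property. We count instead. Restrict the axes to a cube of side $\eta$, let $q$ be the probability of finding a cone point in a unit square, and let $n_j$ be the mean number of dyadic squares of generation $j$ that contain one. For about $1/\eta$ generations the axes behave as if they were fixed, and we prove that
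\[
n_j\le Cq,\qquad n_{j+1}\ge n_j+cq^2 .
\]
The second inequality comes from squares in which two independent attempts both succeed. Refining the squares and the cubes together then gives the recursion that governs capacity on a tree, as in Lyons \cite{Ly}. The principle that a bounded first moment is incompatible with such reproduction also underlies \cite{GLLQ}. Here we count true cone points rather than approximate ones, so that $n_j$ is monotone and only first moments are needed to prove non-existence.

\bigskip

Section \ref{s:wedges} collects estimates on Brownian motion in wedges. The two inequalities above are established in Section \ref{s:count}, and the theorems are proved in Section \ref{s:capacity}. In Section \ref{s:axes}, we study the size of $\Theta(\alpha)$.


\section{Brownian motion in wedges}\label{s:wedges}

\subsection{Notation and a first reduction}

We write $D(w,r)$ for the open disc with centre $w$ and radius $r$. The constants $c,C>0$ may change from line to line. All the events below are projections of Borel sets, hence universally measurable. We use the following standard facts, for which we refer to \cite{MP}.
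\begin{itemize}
\item Points are polar. In particular, almost surely, the position at a rational time is visited at no other time, nor by an independent Brownian motion.
\item Given a polygonal line of length at most $M\kappa$, a Brownian motion started within $\kappa/2$ of its first point comes within $\kappa/2$ of its last point before leaving its $\kappa$-neighbourhood, with probability at least $c(M)$. We refer to this as \emph{steering}.
\item From any point of $D(y,\kappa/2)$, the exit distribution of $D(y,\kappa)$ is at least $1/3$ times the uniform one.
\end{itemize}
We also note that if $|z-w|\le\rho$ and $|x-w|\ge2\rho$, then
\begin{equation}\label{eq:parallax}
\text{the angle between $x-z$ and $x-w$ is at most }\ 2\rho/|x-w|.
\end{equation}

It is convenient to carry the $p$ visits by $p$ different paths.

\begin{Def}
Let $K\subset\T^m$ be a Borel set. We say that $z$ is a \emph{$K$-point} of the paths $\omega_i:[0,T_i]\to\C$, $1\le i\le p$, if there are $\theta\in K$ and times $t_i$ such that, for every $i$,
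\[
\omega_i(t_i)=z,\qquad \omega_i[0,t_i]\subset z+W(\alpha_i^-,\theta_i^-),\qquad \omega_i[t_i,T_i]\subset z+W(\alpha_i^+,\theta_i^+).
\]
\end{Def}

A $K$-point survives if each path is restricted to an interval containing $t_i$, or is extended by pieces that lie in the relevant wedges. Let $\Wb_h$ be Wiener measure on paths of duration $h$, with Lebesgue measure as initial distribution. Let $\Acal(K)$ be the set of $p$-tuples of paths having a $K$-point distinct from all their endpoints. We call $K$ \emph{null} if $\Wb_h^{\otimes p}(\Acal(K))=0$. By scaling, this does not depend on $h$.

\begin{Lem}\label{l:reduction}
The probability $\Pb(\Theta(\alpha)\cap K\ne\emptyset)$ is $0$ if $K$ is null, and $1$ otherwise. Moreover, $K$ is not null if $p$ independent Brownian motions, stopped at finite random times, belong to $\Acal(K)$ with positive probability.
\end{Lem}

\begin{proof}
Take $p$ disjoint closed intervals of length $h$ in $(0,\infty)$. Given the increments of $B$ inside these intervals, its positions at their left endpoints have a positive density. Hence the joint law of the $p$ restrictions of $B$ is equivalent to $\Wb_h^{\otimes p}$. Almost surely, $\Theta(\alpha)$ meets $K$ if and only if these restrictions belong to $\Acal(K)$ for some choice of intervals with rational endpoints. This settles the null case. If $K$ is not null, a cone point with axes in $K$ appears during $[0,1]$ with positive probability, hence almost surely during some $[k,k+1]$, by independence of the increments. For the last assertion, restrict the $i$-th motion to a rational interval around $t_i$, all of the same length $h$. The law of such restrictions is absolutely continuous with respect to $\Wb_h^{\otimes p}$.
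\end{proof}

The measure $\Wb_h$ is invariant under time reversal, so we may exchange the two arms of any visit. {\bf From now on we assume that $\alpha_i^-<\infty$ for every $i$.}

\subsection{Two perturbed strips}

In logarithmic coordinates, a wedge whose apex is only approximately known becomes a slightly perturbed strip. For $\beta\in[1,7]$, set
\[
S_\beta^\pm:=\{x+\ii y:\ x\ge\log100,\ |y|\le\beta/2\pm2\ee^{-x}\}.
\]

\begin{Lem}\label{l:strip}
Let $Z$ be a planar Brownian motion. The following bounds are uniform in $\beta\in[1,7]$.
\begin{enumerate}[label=(\roman*)]
\item From any starting point, the probability that $\Re Z$ changes by $\ell$ before $Z$ leaves $S_\beta^+$ is at most $C\ee^{-\pi\ell/\beta}$.
\item Let $\kappa\in(0,1/4)$, and suppose that $D(\zeta,\kappa)$ and $D(\zeta',\kappa)$ lie in $S_\beta^-$. Let $a\le b$ be the real parts of $\zeta$ and $\zeta'$, in increasing order. Started from $\zeta$, the motion hits $D(\zeta',\kappa/2)$ before leaving $S^-_\beta\cap\{a-\kappa\le\Re\le b+\kappa\}$ with probability at least $c(\kappa)\ee^{-\pi(b-a)/\beta}$.
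\end{enumerate}
\end{Lem}

\begin{proof}
Let $F_\pm(\zeta):=\zeta\pm\ee^{-\zeta/2}$. The processes $F_\pm(Z)$ are time-changed Brownian motions, and
\[
\Im F_\pm(x+\ii y)=y\mp\ee^{-x/2}\sin(y/2).
\]
For $x\ge\log100$ we have $|F_\pm(\zeta)-\zeta|\le1/10$. If in addition $y\in[0.48,3.52]$, then $\ee^{-x/2}\sin(y/2)\ge\ee^{-x/2}/5\ge2\ee^{-x}$.

It follows that $F_+$ maps $S_\beta^+$ into the straight strip $\{|\Im|\le\beta/2\}$. A Brownian motion travels a horizontal distance $\ell-1/5$ in that strip with probability at most $C\ee^{-\pi\ell/\beta}$, which proves (i).

The set $S_\beta^-$ is convex, so (ii) follows by steering when $b-a\le10$. Assume that $b-a>10$ and, say, that $\Re\zeta=a$; the other case is identical. Steer $Z$ to within $1/10$ of the real point $a+3$. On the two curved sides of $S_\beta^-$, we have $|\Im F_-|\ge\beta/2$. Therefore $Z$ remains in $S_\beta^-\cap\{a\le\Re\le b\}$ as long as $F_-(Z)$ remains in the rectangle $\{a+1<\Re<b-1,\ |\Im|<\beta/2\}$. With probability at least $c\ee^{-\pi(b-a)/\beta}$, the process $F_-(Z)$ leaves this rectangle within $1/10$ of the point $b-1$. We then steer $Z$ to $D(\zeta',\kappa/2)$.
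\end{proof}

\subsection{Confined paths}

Let $w\in\C$, $\rho>0$, $\beta\in[1,7]$, and let $\Phi\subset\R$ have at most two elements. A path is \emph{$(w,\rho,\beta,\Phi)$-confined} if it satisfies two conditions. First, its range contains no loop surrounding $\overline{D}(w,\rho)$. Second, on every time interval that it spends in $\{|x-w|\ge100\rho\}$, there are $\phi\in\Phi$ and a continuous determination of the argument such that
\[
|\arg(x-w)-\phi|\le\beta/2+2\rho/|x-w|.
\]

\begin{Lem}\label{l:geometry}
Let $\alpha\in[3/2,2\pi]$ and $|z-w|\le\rho$. Let $\theta,\theta'\in\R$ satisfy $|\theta-\theta'|\le\eta\le1/10$, and put $\delta:=|\theta-\theta'|$.
\begin{enumerate}[label=(\roman*)]
\item A path contained in $z+W(\alpha,\theta')$ is $(w,\rho,\alpha+2\eta,\{\theta\})$-confined.
\item A path contained in both $w+W(\alpha,\theta)$ and $z+W(\alpha,\theta')$ is $(w,\rho,\alpha-\delta,\Phi)$-confined, where $\Phi=\{(\theta+\theta')/2,\ \theta+\pi\}$.
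\end{enumerate}
\end{Lem}

\begin{proof}
In both cases the path misses an open ray issued from $z$, which gives the first condition. On an interval spent in $\{|x-w|\ge100\rho\}$, there is a continuous determination $y'$ of $\arg(x-z)$ with $|y'-\theta'|\le\alpha/2$. Item (i) follows from \eqref{eq:parallax}.

In case (ii), there is also a continuous determination $y$ of $\arg(x-w)$ with $|y-\theta|\le\alpha/2$. By \eqref{eq:parallax}, $|y-y'-2\pi k|\le2\rho/|x-w|$ for a constant $k\in\{-1,0,1\}$. If $k=0$, we take $\phi=(\theta+\theta')/2$. If $k=\pm1$, then $|y-\theta\mp\pi|\le\delta+1/50<1/2$, and we take $\phi=\theta+\pi$, shifting $y$ by $2\pi$ if necessary.
\end{proof}

Let $R\ge100$. The \emph{crossing times} of a path around $(w,\rho)$ are defined as follows. The time $\sigma_1$ is its first visit to $\partial D(w,R\rho)$, the time $\tau_k$ is its first exit from $D(w,2R\rho)$ after $\sigma_k$, and $\sigma_{k+1}$ is its first visit to $\partial D(w,R\rho)$ after $\tau_k$.

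\begin{Lem}\label{l:confined}
There is a constant $C$, depending only on $R$, such that the following holds, where confined means $(w,\rho,\beta,\Phi)$-confined.
\begin{enumerate}[label=(\roman*)]
\item If $|B(0)-w|\ge L\ge R\rho$, then $\sum_{k\ge1}\Pb(B[0,\sigma_k]\text{ is confined})\le C(\rho/L)^{\pi/\beta}$.
\item If $|B(0)-w|\le2R\rho$ and $L>0$, then the probability that $B$ is confined until it leaves $D(w,L)$ is at most $C(\rho/L)^{\pi/\beta}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Apply Lemma \ref{l:strip} (i) to the time-changed Brownian motion $\log((B-w)/\rho)-\ii\phi$, for each $\phi\in\Phi$. This bounds the term $k=1$ in (i). From any point of $\partial D(w,2R\rho)$, with probability at least some $c_1>0$, the motion traces a loop around $\overline{D}(w,\rho)$ before leaving the annulus with radii $R\rho$ and $3R\rho$. Each further term of the sum is therefore at most $1-c_1$ times the previous one.

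For (ii), we may assume that $L>3R\rho$. Shift time so that $B$ starts from $\partial D(w,2R\rho)$, and set $\tau_0=0$. The probability that $B[0,\tau_k]$ is confined and lies in $D(w,L)$ is at most $(1-c_1)^k$. By Lemma \ref{l:strip} (i), the probability that after $\tau_k$ the motion is confined and leaves $D(w,L)$ before $\sigma_{k+1}$ is at most $C(\rho/L)^{\pi/\beta}$. It remains to sum over $k$.
\end{proof}


\section{Counting the squares that contain a cone point}\label{s:count}

In this section $\xi(\alpha)=2$. In particular $m\le4$, and all the openings are at least $\pi/2$. Conditions on the axis of an infinite opening are understood to be void.

\subsection{A common direction of travel}

We shall need every path to go through two neighbouring squares, one after the other, without violating the constraints attached to either of them. The next lemma provides a line along which this can be done.

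\begin{Lem}\label{l:direction}
For every $\theta\in\T^m$, there are a unit vector $v$, not parallel to a coordinate axis, and $v_1,\dots,v_p\in\{v,-v\}$ such that $\angle(v_i,\theta_i^+)<\alpha_i^+/2$ and $\angle(-v_i,\theta_i^-)<\alpha_i^-/2$ for all $i$.
\end{Lem}

\begin{proof}
Say that a line through the origin suits the $i$-th visit if one of its two unit vectors satisfies the required inequalities. If $\lambda_i\le1$, then the visit has either a single finite opening, which is at least $\pi$, or two openings equal to $2\pi$. In both cases all lines but at most two suit it. Since $\sum\lambda_i=2$, at most one visit has $\lambda_i>1$, and it is enough to check that the open set of lines which suit that visit is not empty. This is clear if it has a single finite opening. Otherwise, $\lambda_i<2$ because $p\ge2$, so $\alpha_i^-+\alpha_i^+\ge4\pi/\lambda_i>2\pi$. The two open arcs of admissible unit vectors then overlap.
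\end{proof}

Fix $\vartheta\in\T^m$, the vectors $v,v_i$ given by the lemma for $\vartheta$, and $\gamma\in(0,1/10)$ such that
\[
\angle(\pm v_i,\vartheta_i^\pm)\le\alpha_i^\pm/2-4\gamma\qquad\text{for all }i.
\]
Set $R:=100/\gamma$. Constants may now depend on these choices, but not on the set $K$. Let $\Gamma(u)$ be the cone of nonzero vectors making an angle less than $3\gamma$ with $u$. If all the coordinates of $\theta$ are within $\gamma$ of those of $\vartheta$, then
\begin{equation}\label{eq:cones}
\Gamma(\pm v_i)\subset W(\alpha_i^\pm,\theta_i^\pm).
\end{equation}

Let $Q_0:=[-1/2,1/2)^2$. Its dyadic subsquares of side $2^{-j}$ are the \emph{squares of generation $j$}. We attach three quantities to a Borel set $K\subset\T^m$.
\begin{itemize}
\item Take $p$ independent Brownian motions started on $\partial D(0,R)$ and stopped when they leave $D(0,2R)$. Then $\bar q(K)$ is the supremum, over the starting points, of the probability that they have a $K$-point in $Q_0$.
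\item Let $\nu_i$ be the law of a Brownian motion started uniformly on $\partial D(-Rv_i,1)$ and stopped when it leaves $D(0,3R)$, restricted to the event that it ends within distance $1$ of $3Rv_i$. Then $q(K)$ is the $\nu_1\otimes\dots\otimes\nu_p$-measure of the tuples that have a $K$-point in $Q_0$.
\item Take independent Brownian motions $B_i$ started from $-Rv_i$ and stopped when they leave $D(0,3R)$. Then $n_j(K)$ is the expected number of squares of generation $j$ that contain a $K$-point of $(B_i)$.
\end{itemize}
The quantity $n_j(K)$ is nondecreasing in $j$ and subadditive in $K$. If the elements of $K$ are within $\gamma$ of $\vartheta$ in each coordinate, then \eqref{eq:cones} gives $q(K)\le n_0(K)$.

We shall repeatedly use the following consequence of scaling and of the strong Markov property. Let $Q=w+\rho Q_0$, and consider $p$ independent Brownian motions started outside $D(w,R\rho)$, with crossing times $\sigma_{i,k},\tau_{i,k}$ around $(w,\rho)$. Every visit of the $i$-th motion to $Q$ takes place during some $[\sigma_{i,k},\tau_{i,k}]$. For fixed $k_1,\dots,k_p$,
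\begin{equation}\label{eq:pieces}
\begin{gathered}
\text{given the paths up to the times $\sigma_{i,k_i}$, their restrictions to $[\sigma_{i,k_i},\tau_{i,k_i}]$}\\
\text{have a $K$-point in $Q$ with probability at most $\bar q(K)$.}
\end{gathered}
\end{equation}

\subsection{A separation estimate}

Upper bounds naturally involve $\bar q$, whereas paths can only be glued when their ends are well placed, as in the definition of $q$. The next proposition compares the two. It plays the role of the separation lemmas of Lawler \cite{La}.

\begin{Prop}\label{p:separation}
There is a half-open cube $U$ centred at $\vartheta$, whose side is a power of $2$ smaller than $\gamma/6$, such that $\bar q(K)\le Cq(K)$ for every Borel set $K\subset U$.
\end{Prop}

\begin{proof}
Let $\delta=2^{-l}<1/(8R)$, to be chosen in Step 1, and let $U$ have side $\delta$. Consider motions $B_i$ as in the definition of $\bar q$, and a square $Q$ of generation $l$, with centre $w$. Let $A:=\{1\le|x-w|\le2\}$ and
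\begin{align*}
G_i^\pm&:=\{x\in D(0,3R):\ |x-w|>1/2,\ \angle(x-w,\vartheta_i^\pm)<\alpha_i^\pm/2-5\delta\},\\
H_i^\pm&:=\{x\in A:\ \angle(x-w,\vartheta_i^\pm)\le\alpha_i^\pm/2-6\delta\}.
\end{align*}
The set $G_i^\pm$ is open and connected. It contains the compact set $H_i^\pm$, and by \eqref{eq:parallax},
\begin{equation}\label{eq:safe}
G_i^\pm\subset z+W(\alpha_i^\pm,\theta_i^\pm)\qquad\text{for all }z\in Q,\ \theta\in U.
\end{equation}
Let $N$ be the closed $12\delta$-neighbourhood of the lines through $w$ with directions $\vartheta_i^\pm+\alpha_i^\pm/2$ and $\vartheta_i^\pm-\alpha_i^\pm/2$, over all finite openings. There are at most eight such lines. By \eqref{eq:parallax} again, a point of $A$ which lies in one of the wedges in \eqref{eq:safe} belongs to the corresponding $H_i^\pm$ or to $N$. We say that a path \emph{creeps} if it goes from one boundary circle of $A$ to the other inside $A\cap N$.

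\medskip
\noindent\emph{Step 1: some path creeps.} For a large absolute constant $M$, at most half of any circle of radius $M\delta$ lies in $N$. A Brownian motion therefore travels a distance $1/2$ inside $N$ with probability at most $C\ee^{-c/\delta}$. Consider the successive stopping times at which it hits $\partial D(w,3/2)$, leaves $A$, hits $\partial D(w,3/2)$ again, and so on. Their expected number before the exit from $D(0,2R)$ is bounded. Hence, from any starting point, the probability of creeping before this exit is at most $\epsilon_\delta:=C\ee^{-c/\delta}$, where $c$ and $C$ do not depend on $\delta$.

Let $M_i$ be the number of crossing times $\sigma_{i,k}$ of $B_i$ around $(w,\delta)$. After each $\tau_{i,k}$, the motion leaves $D(0,2R)$ before $\sigma_{i,k+1}$ with probability at least $c/\log(1/\delta)$. Thus $\Eb[M_i^2]\le C\log^2(1/\delta)$. Since $D(w,2R\delta)$ does not meet $A$, creeping can only happen before or after a given interval $[\sigma_{i,k},\tau_{i,k}]$. By \eqref{eq:pieces} and the strong Markov property, the probability that $Q$ contains a $K$-point and that some $B_i$ creeps is at most
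\[
\bar q(K)\sum_{i}\Big(\Eb[M_i;\ B_i\text{ creeps}]+\epsilon_\delta\Eb[M_i]\Big)\prod_{i'\ne i}\Eb[M_{i'}]\ \le\ C\,\epsilon_\delta^{1/2}\log^p(1/\delta)\,\bar q(K).
\]
We now fix $\delta$ so small that the right-hand side is at most $\delta^2\bar q(K)/2$.

\medskip
\noindent\emph{Step 2: no path creeps.} Suppose that $Q$ contains a $K$-point, visited at times $t_i$, and that no path creeps. Both arms of $B_i$ cross $A$, so $B_i$ hits $H_i^-$ before $t_i$ and $H_i^+$ after $t_i$.

Let $\Pb_y$ be the law of independent Brownian motions started from points $y_i\in H_i^-$ and stopped when they leave $D(0,3R)$. Let $u_{i,1}<u_{i,2}<\dots$ be the successive times at which the $i$-th motion returns to $H_i^+$ after a new visit to $\overline{D}(w,1/4)$. For $k=(k_1,\dots,k_p)$, let $F_k$ be the event that all the times $u_{i,k_i}$ exist and that the paths stopped at these times have a $K$-point in $Q$. By the strong Markov property at the hitting times of the sets $H_i^-$, the event considered in this step has probability at most $\sup_y\sum_k\Pb_y(F_k)$.

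Let $F$ be the event that the whole paths have a $K$-point in $Q$ and that the $i$-th one ends within distance $1$ of $3Rv_i$, for every $i$. Note that $G_i^+$ contains $D(3Rv_i,1)\cap D(0,3R)$. Given $F_k$, with probability at least $c$, each motion is steered after time $u_{i,k_i}$ inside $G_i^+$ until it leaves $D(0,3R)$ within distance $1$ of $3Rv_i$. In that case $F$ holds by \eqref{eq:safe}, and $u_{i,k_i}$ is the last of the times $u_{i,\cdot}$. These events are thus disjoint for distinct $k$, and
\[
\sum_k\Pb_y(F_k)\le C\,\Pb_y(F).
\]

Finally, choose $\kappa>0$ such that $D(y,\kappa)\subset G_i^-$ for all $i$ and all $y\in H_i^-$. A motion started on $\partial D(-Rv_i,1)\subset G_i^-$ can be steered inside $G_i^-$ to $D(y_i,\kappa/2)$. Its exit distribution from $D(y_i,\kappa)$ is then at least $1/3$ times that of a motion started from $y_i$. By \eqref{eq:safe}, adding or removing initial pieces contained in $G_i^-$ does not affect $F$. Hence $\Pb_y(F)\le Cq(K)$, uniformly in $y$.

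\medskip
Summing both steps over the $\delta^{-2}$ squares $Q$, we get $\bar q(K)\le\bar q(K)/2+Cq(K)$.
\end{proof}

\subsection{The growth of the count}

We keep the cube $U$ of Proposition \ref{p:separation}.

\begin{Prop}\label{p:count}
Let $I\subset U$ be a cube of side $\eta$, and $K$ a Borel subset of $I$. For every integer $j$ with $3\le j\le2/\eta$,
\begin{align}
n_j(K)&\le Cq(K),\label{eq:upper}\\
n_{j+1}(K)&\ge n_j(K)+c\,q(K)^2.\label{eq:lower}
\end{align}
The constants do not depend on $I$, $K$ or $j$.
\end{Prop}

\begin{proof}
Let $\phi=(\phi_i^\pm)$ be the centre of $I$. Let $Q$ be a square of generation $j$, with centre $w$ and side $r=2^{-j}$. Since $\eta j\le2$, we have
\begin{equation}\label{eq:frozen}
c\,r^{\pi/a}\le r^{\pi/(a-2\eta)}\le r^{\pi/(a+2\eta)}\le C\,r^{\pi/a}\qquad\text{for }a\in[\pi/2,2\pi].
\end{equation}

\medskip
\noindent\emph{Proof of \eqref{eq:upper}.} Suppose that $Q$ contains a $K$-point, visited by $B_i$ during the crossing $[\sigma_{i,k_i},\tau_{i,k_i}]$ around $(w,r)$. By Lemma \ref{l:geometry} (i), the path $B_i[0,\sigma_{i,k_i}]$ is $(w,r,\alpha_i^-+2\eta,\{\phi_i^-\})$-confined. If $\alpha_i^+<\infty$, the path after $\tau_{i,k_i}$ is $(w,r,\alpha_i^++2\eta,\{\phi_i^+\})$-confined until it leaves $D(w,R)$. We sum over $k_1,\dots,k_p$, using the strong Markov property, Lemma \ref{l:confined}, \eqref{eq:pieces} and \eqref{eq:frozen}. The probability that $Q$ contains a $K$-point is then at most
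\[
C\,\bar q(K)\prod_i r^{\lambda_i}=C\,r^2\,\bar q(K).
\]
There are $r^{-2}$ squares, and we conclude by Proposition \ref{p:separation}.

\medskip
\noindent\emph{Proof of \eqref{eq:lower}.} It suffices to show that, with probability at least $c\,r^2q(K)^2$, two different children of $Q$ contain a $K$-point. Let $\rho:=\varepsilon r$. Here $\varepsilon$ is a constant, so small that $4R\varepsilon\le\gamma/10$ and that the discs $D(w\pm rv/4,4R\rho)$ lie in two different children of $Q$. This is possible because $v$ is not parallel to a coordinate axis. Let $Q_\pm:=w\pm rv/4+\rho Q_0$.

Fix $i$, and write $f:=w-rv_i/4$ and $g:=w+rv_i/4$. These are the centres of $Q_-$ and $Q_+$, in an order which depends on $i$. We ask $B_i$ to follow the itinerary below, where \emph{moving from $x$ to $x'$} means staying within $2\rho$ of the segment $[x,x']$, hitting $D(x',\rho/2)$, and then running until the exit from $D(x',\rho)$.
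\begin{enumerate}
\item It reaches $D(w-2Rrv_i,\rho/2)$, while staying in $D(0,3R)$ and in $z+W(\alpha_i^-,\theta_i^-)$ for all $z\in Q$ and $\theta\in I$.
\item It moves from $w-2Rrv_i$ to $f-R\rho v_i$.
\item \emph{First attempt.} It runs until it leaves $D(f,3R\rho)$, and does so within $\rho$ of $f+3R\rho v_i$.
\item It moves from $f+3R\rho v_i$ to $g-R\rho v_i$.
\item \emph{Second attempt.} It runs until it leaves $D(g,3R\rho)$, and does so within $\rho$ of $g+3R\rho v_i$.
\item If $\alpha_i^+<\infty$, it moves from $g+3R\rho v_i$ to $w+2Rrv_i$. It then leaves $D(0,3R)$, while staying in $z+W(\alpha_i^+,\theta_i^+)$ for all $z\in Q$ and $\theta\in I$.
\end{enumerate}

For stage 1, use the coordinate $\zeta=\log((x-w)/r)-\ii\phi_i^-$ and take $\beta=\alpha_i^--2\eta$. By \eqref{eq:parallax}, points with $\zeta\in S_\beta^-$ lie in all the required wedges. The discs of radius $\gamma$ around the images of $-Rv_i$ and $w-2Rrv_i$ are contained in $S_\beta^-$, because $\eta\le\gamma/6$ and $R=100/\gamma$. Lemma \ref{l:strip} (ii) with $\kappa=\varepsilon/(10R)$, together with \eqref{eq:frozen}, shows that stage 1 succeeds with probability at least $c\,r^{\pi/\alpha_i^-}$. For the last part of stage 6, the same argument brings the path to $D(w+Rv_i,1/2)$ with probability at least $c\,r^{\pi/\alpha_i^+}$. From there we steer it out of $D(0,3R)$, within distance $1$ of the line $w+\R v_i$, and use \eqref{eq:cones}.

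All the moves succeed with probability at least $c$, since $r/\rho$ is a constant. At the end of stages 2 and 4, the position has a law which dominates a constant times the uniform law on the relevant circle. Translate the two attempts by $-f$ and $-g$, and apply Brownian scaling by $1/\rho$. By the strong Markov property, on the event that the itinerary is followed, their joint law dominates
\[
c\,r^{\lambda_i}\,\nu_i\otimes\nu_i .
\]
This measure is symmetric, so the order in which $B_i$ visits $Q_-$ and $Q_+$ is irrelevant. The motions are independent and $\sum\lambda_i=2$. Hence, with probability at least $c\,r^2q(K)^2$, all the itineraries are followed, the $p$ attempts made around $Q_-$ have a $K$-point in $Q_-$, and those made around $Q_+$ have a $K$-point in $Q_+$.

It remains to check that these two points are $K$-points of the whole paths. Let $z_f\in f+\rho Q_0$ and $z_g\in g+\rho Q_0$. By our choice of $R$ and $\varepsilon$:
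\begin{itemize}
\item stage 2 takes place in $z_f+\Gamma(-v_i)$;
\item stages 2, 3 and 4 take place in $z_g+\Gamma(-v_i)$;
\item stages 4 and 5 and the move in stage 6 take place in $z_f+\Gamma(v_i)$;
\item the move in stage 6 takes place in $z_g+\Gamma(v_i)$.
\end{itemize}
By \eqref{eq:cones}, everything that precedes an attempt lies in the incoming wedge of the corresponding point, and everything that follows it lies in the outgoing wedge. This holds for all axes in $I$, which completes the proof.
\end{proof}


\section{The capacity criterion}\label{s:capacity}

\subsection{Sets of zero capacity}\label{s:zero}

\begin{Prop}\label{p:zero}
If $\xi(\alpha)=2$ and $K$ is a compact set with $\Capa(K)=0$, then $K$ is null.
\end{Prop}

\begin{proof}
By compactness, it is enough to prove that $K\cap U$ is null, where $U$ is the cube attached in Section \ref{s:count} to an arbitrary $\vartheta\in K$. The half-open dyadic subcubes of $U$ form a tree. For such a cube $I$, with side $\eta=\eta(I)$, set
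\[
N(I):=n_{1/\eta}(K\cap I).
\]
Let $I'$ range over the children of $I$. By subadditivity, and by \eqref{eq:lower} applied $1/\eta$ times,
\[
\sum_{I'}N(I')\ \ge\ n_{2/\eta}(K\cap I)\ \ge\ N(I)+\frac{c}{\eta}\,q(K\cap I)^2 .
\]
The middle term is at most $Cq(K\cap I)$ by \eqref{eq:upper}. Therefore
\begin{equation}\label{eq:apriori}
q(K\cap I)\le C\eta .
\end{equation}
Since also $N(I)\le Cq(K\cap I)$, we obtain
\begin{equation}\label{eq:recursion}
N(I)\le C\eta,\qquad\sum_{I'}N(I')\ge N(I)\Big(1+c\,\frac{N(I)}{\eta}\Big).
\end{equation}

Suppose that $N(U)>0$. Define a unit flow on the tree by $\mu(U)=1$ and by splitting $\mu(I)$ among the children $I'$ in proportion to $N(I')$. This is possible by \eqref{eq:recursion}. A cube with $\mu(I)>0$ has $N(I)>0$, so it meets $K$. For such a cube, put $G(I):=\mu(I)/N(I)$. If $I'$ is a child of $I$ with $\mu(I')>0$, then \eqref{eq:recursion} yields
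\[
G(I')\le\frac{G(I)}{1+cN(I)/\eta}\le G(I)-c'\,\frac{\mu(I)}{\eta}.
\]
Summing along a ray of the tree, and then integrating over the rays with respect to the flow, we find
\[
\sum_I\frac{\mu(I)^2}{\eta(I)}\le\frac{1}{c'N(U)}<\infty .
\]
The flow projects to a probability measure $\tilde\mu$ on the compact set $K$. Each cube is within distance $\eta$ of a bounded number of cubes of the same side $\eta$. Thus
\[
\tilde\mu\otimes\tilde\mu\,(|\theta-\theta'|\le\eta)\le C\sum_{\eta(I)=\eta}\mu(I)^2,
\]
as in \cite{PP}. Dividing by $\eta$ and summing over dyadic $\eta$ shows that $\tilde\mu$ has finite energy, a contradiction.

Hence $N(U)=0$, so that $q(K\cap U)=0$, and $\bar q(K\cap U)=0$ by Proposition \ref{p:separation}. Now take independent Brownian motions on $[0,1]$, with arbitrary starting points. If they belong to $\Acal(K\cap U)$, then their $(K\cap U)$-point lies in a square $w+\rho Q_0$, with $w$ and $\rho$ rational, such that all the endpoints are outside $\overline D(w,2R\rho)$. It is then a $(K\cap U)$-point of a tuple of crossings around $(w,\rho)$. There are countably many such tuples, and each succeeds with probability $0$ by \eqref{eq:pieces}.
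\end{proof}

\noindent{\bf Remark}. The assumption $p\ge2$ has only served in Lemma \ref{l:direction}. For $p=1$, the conclusion of that lemma is obvious for a single opening $\pi/2$, and for two half-planes with opposite axes. In both cases the possible axes form a circle. The proof above therefore also gives the theorems of \cite{LM} and \cite{BB} quoted in the introduction.

\subsection{Sets of positive capacity}

\begin{Prop}\label{p:positive}
If $\xi(\alpha)=2$ and $K$ is a compact set with $\Capa(K)>0$, then $K$ is not null.
\end{Prop}

\begin{proof}
We use the second moment method. Let $\mu$ be a probability measure on $K$ with finite energy. Take $\vartheta$ in its support, and let $v_i,\gamma,R$ be as in Section \ref{s:count}. After restricting and normalising $\mu$, we may assume that $K$ lies in the closed cube of side $\gamma$ centred at $\vartheta$. Let $B_i$ be independent Brownian motions started from $-Rv_i$, and let $T_i$ be their exit times from $D(0,3R)$.

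Since a slit plane is not closed, we work with the closed sets
\[
V(a,\theta):=\{0\}\cup\{x\neq0:\ \angle(x,\theta)\le a/2-2|x|/R^2\}\subset W(a,\theta),\qquad V(\infty,\theta):=\C .
\]
Let $\varepsilon>0$ be small, $z\in Q_0$ and $\theta\in K$. Let $\sigma$ be the first time that $B_i$ hits $\partial D(z,\varepsilon)$, and $\tau$ its subsequent exit time from $D(z,2\varepsilon)$. Define
\[
E_i(z,\theta):=\big\{\sigma<T_i,\ \ B_i[0,\sigma]\subset z+V(\alpha_i^-,\theta_i^-),\ \ B_i[\tau,T_i]\subset z+V(\alpha_i^+,\theta_i^+)\big\}.
\]

\medskip
\noindent\emph{First moment.} In the coordinate $\zeta=\log(R^2/(x-z))+\ii\theta_i^\pm$, points of $S^-_{\alpha_i^\pm}$ correspond to points of $z+V(\alpha_i^\pm,\theta_i^\pm)$. Moreover, $\Gamma(\pm v_i)\cap D(0,4R)\subset V(\alpha_i^\pm,\theta_i^\pm)$. We use Lemma \ref{l:strip} (ii) to bring $B_i$ close to $z-3\varepsilon v_i$. We then steer it along $z+\R v_i$, so that it leaves $D(z,2\varepsilon)$ close to $z+2\varepsilon v_i$. If $\alpha_i^+<\infty$, we use the lemma again to bring it close to $z+Rv_i$, and steer it out of $D(0,3R)$ along the same line. This gives
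\begin{equation}\label{eq:first}
\Pb(E_i(z,\theta))\ge c\,\varepsilon^{\lambda_i}.
\end{equation}

\medskip
\noindent\emph{Second moment.} Let $z'\in Q_0$ and $\theta'\in K$, with corresponding times $\sigma',\tau'$. Put $r:=\max(|z-z'|,10\varepsilon)$ and $\delta_i^\pm:=|\theta_i^\pm-\theta_i'^\pm|$, with $\delta_i^+=0$ if $\alpha_i^+=\infty$. We claim that
\begin{equation}\label{eq:second}
\Pb\big(E_i(z,\theta)\cap E_i(z',\theta')\big)\le C\,(\varepsilon/r)^{2\lambda_i}\,r^{\lambda_i+(\delta_i^-+\delta_i^+)/(4\pi)} .
\end{equation}
We use Lemma \ref{l:confined} with $100$ in place of $R$. Suppose first that $r=|z-z'|$ and, by symmetry, that $\sigma<\sigma'$. The path then contains the following successive pieces, delimited by stopping times.
\begin{enumerate}
\item Until it hits $\partial D(z,100r)$, it lies in both incoming wedges. By Lemmas \ref{l:geometry} (ii) and \ref{l:confined} (i), this has probability at most $Cr^{\pi/(\alpha_i^--\delta_i^-)}$.
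\item From then until $\sigma$, it lies in the incoming wedge of $z$. From $\tau$ until it leaves $D(z,r/2)$, it lies in the outgoing wedge of $z$. By Lemma \ref{l:confined} with $\rho=\varepsilon$, this has conditional probability at most $C(\varepsilon/r)^{\lambda_i}$.
\item From then until $\sigma'$, it lies in the incoming wedge of $z'$. From $\tau'$ until it leaves $D(z',r/2)$, it lies in the outgoing wedge of $z'$. This gives another factor $C(\varepsilon/r)^{\lambda_i}$.
\item From then until it leaves $D(z,R)$, it lies in both outgoing wedges. If $\alpha_i^+<\infty$, Lemmas \ref{l:geometry} (ii) and \ref{l:confined} (ii) give a factor $Cr^{\pi/(\alpha_i^+-\delta_i^+)}$.
\end{enumerate}
If $r=10\varepsilon$, we keep only the first piece and the last one, started at time $\max(\tau,\tau')$. Since $\pi/(a-\delta)\ge\pi/a+\delta/(4\pi)$ for $\delta<a\le2\pi$, and $r\le2$, the claim follows.

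\medskip
\noindent\emph{Conclusion.} Set
\[
X_\varepsilon:=\varepsilon^{-2}\int_{Q_0}\dd z\int\mu(\dd\theta)\prod_{i=1}^p\mathbf{1}_{E_i(z,\theta)} .
\]
By \eqref{eq:first}, $\Eb[X_\varepsilon]\ge c$. By \eqref{eq:second},
\[
\Eb[X_\varepsilon^2]\le C\iint\mu(\dd\theta)\mu(\dd\theta')\iint_{Q_0^2}|z-z'|^{-2+|\theta-\theta'|/(4\pi)}\,\dd z\,\dd z'\le C\iint\frac{\mu(\dd\theta)\mu(\dd\theta')}{|\theta-\theta'|}.
\]
Hence $\Pb(X_\varepsilon>0)\ge c$. With positive probability, there are therefore sequences $\varepsilon_n\to0$, $z_n\in Q_0$ and $\theta_n\in K$ for which all the events $E_i(z_n,\theta_n)$ hold. Along a subsequence, $z_n\to z$, $\theta_n\to\theta\in K$, and the times $\sigma,\tau$ of each motion converge. Between the two limiting times, $B_i$ is constant equal to $z$. The condition $x\in V(a,\theta)$ is closed in $(x,\theta)$, so $z$ is a $K$-point of the paths $B_i[0,T_i]$. It is not one of their endpoints, and Lemma \ref{l:reduction} applies.
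\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item (iii) follows from Lemma \ref{l:reduction} and Propositions \ref{p:zero} and \ref{p:positive}.

For (ii), multiply all the openings by $\xi(\alpha)/2<1$. This gives a pattern $\alpha'$ with $\xi(\alpha')=2$. If $K$ is a small closed cube around $\theta$, then every $(\alpha',\theta')$-cone point with $\theta'\in K$ is an $(\alpha,\theta)$-cone point. Since $m\ge2$, we have $\Capa(K)>0$, and (iii) applies.

For (i), we may raise to $3/2$ all the openings smaller than $3/2$, which keeps $\xi(\alpha)>2$. Choose $\eta\le1/10$ such that the sum $\xi'$ of the numbers $\pi/(\alpha_i^\pm+2\eta)$ is still larger than $2$. Let $I$ be a cube of side $\eta$, and take independent Brownian motions on $[0,1]$. Fix $L>0$ and a square of small side $\rho$. As in the proof of \eqref{eq:upper}, Lemmas \ref{l:geometry} and \ref{l:confined} bound by $C(L)\rho^{\xi'}$ the probability that this square contains an $I$-point and that all the endpoints are at distance at least $L$ from it. A bounded region is covered by $O(\rho^{-2})$ such squares. Letting $\rho\to0$ and then $L\to0$, we see that $I$ is null. Finitely many such cubes cover $\T^m$.
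\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Almost surely, $B(0)$ and $B(1)$ are visited only once. A double point as in (i) is thus visited at two times in $(0,1)$. For small $h$, its four arms stay closer to it than the length of the segment, so they avoid the whole open ray that contains the segment. It is therefore a cone point for the pattern $((2\pi,2\pi),(2\pi,2\pi))$, with four equal axes. The root of a loop as in (ii) is a cone point for the pattern $((\infty,\pi),(\pi,\infty))$, with two equal axes. Both patterns have $\xi(\alpha)=2$. The diagonal of $\T^m$ is a circle, on which every probability measure has infinite energy. We conclude by Theorem \ref{thm:main} (iii).
\end{proof}


\section{The set of exceptional axes}\label{s:axes}

In the critical case, no fixed $\theta$ belongs to $\Theta(\alpha)$. This set is nevertheless dense, because cubes have positive capacity. We can be more precise.

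\begin{Cor}
If $\xi(\alpha)=2$, then $\Theta(\alpha)$ has Hausdorff dimension $m-1$ almost surely.
\end{Cor}

\begin{proof}
The proof of \eqref{eq:apriori} did not use any assumption on $K$. With Proposition \ref{p:separation}, it gives $\bar q(I)\le C\eta$ for every dyadic subcube $I$ of $U$ with side $\eta$. By \eqref{eq:pieces}, the set of axes in $U$ realised by a given tuple of crossings therefore meets at most $C\eta^{1-m}$ of these cubes on average. By Fatou's lemma, it has finite $(m-1)$-dimensional Hausdorff measure almost surely. The countable decompositions used in Lemma \ref{l:reduction} and at the end of the proof of Proposition \ref{p:zero} then give the upper bound.

For the lower bound, let $0<s<m-1$. Let $\Lambda$ be an independent dyadic fractal percolation in a cube of $\T^m$, with retention probability $2^{-s}$. With positive probability, $\Lambda$ has dimension $m-s>1$, see \cite{Ha}. In that case $\Capa(\Lambda)>0$ by Frostman's lemma, and $\Theta(\alpha)$ meets $\Lambda$ almost surely. On the other hand, by a first moment bound, $\Lambda$ almost surely misses any given set of dimension less than $s$. By independence, $\Theta(\alpha)$ has dimension at least $s$ almost surely.
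\end{proof}

We finally return to the two situations of Theorem \ref{thm:two}, now allowing each visit its own axis. Consider double points such that, for $i=1,2$, one prescribed arm of the $i$-th visit lies in a half-plane with axis $\theta_i$. Alternatively, consider double points such that both arms of the $i$-th visit lie in the slit plane with axis $\theta_i$.

\begin{Cor}
Let $A\subset\T$ be compact. In each of these two settings, a double point with $\theta_1-\theta_2\in A$ exists with probability $1$ if $A$ has positive logarithmic capacity, and with probability $0$ otherwise.
\end{Cor}

\begin{proof}
In the coordinates $(\theta_1-\theta_2,\theta_1)$, the admissible axes form a bi-Lipschitz copy of $A\times\T$. If a measure on $A$ has finite logarithmic energy, then its product with Lebesgue measure has finite energy, since
\[
\int_\T\frac{\dd t}{|t|+|a|}\le C\big(1+\log^+(1/|a|)\big).
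\]
Conversely, let $\mu$ be a probability measure on $A\times\T$ with finite energy, and let $\bar\mu$ be its first marginal. Let $J$ and $J'$ range over the $2^k$ dyadic arcs of generation $k$. By the Cauchy--Schwarz inequality,
\[
\sum_{k\ge0}\sum_J\bar\mu(J)^2\le\sum_{k\ge0}2^k\sum_{J,J'}\mu(J\times J')^2<\infty ,
\]
so $\bar\mu$ has finite logarithmic energy. The result now follows from Theorem \ref{thm:main} (iii).
\end{proof}

In particular, the angles between the two axes that occur form a dense subset of $\T$, which almost surely contains no prescribed value. Theorem \ref{thm:two} concerns the value $0$.


\end{document}
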